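\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}

\title{Budget-feasible EF1 Allocations Can Be Almost Pareto Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under budget constraints, maximizing the Nash social welfare does not guarantee envy-freeness up to one item (EF1). Wu, Li and Gan showed that a factor of $2$ is lost even when the items are tiny. In the other direction, the known constructions of exact EF1 allocations guarantee only a $1/2$-approximation of Pareto optimality (PO). We show that the efficiency loss can be made to vanish. For every number of agents and every $\epsilon>0$, if each item is worth a sufficiently small fraction of an agent's best affordable bundle, then some budget-feasible allocation is exactly EF1 and $(1-\epsilon)$-PO. For submodular valuations the same proof gives the factor $1-1/e-\epsilon$. We then drop the assumption on values. With $n$ agents and budget-cost ratio $\kappa$, there is a $(1-16/\kappa)$-PO allocation that is exactly envy-free once $2n$ items in total are hidden. Both results for budgets extend to agent-specific costs in several resources.
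\end{abstract}

\section{Introduction}

A basic question about any allocation problem is how much efficiency must be given up for fairness. For indivisible items and additive valuations the answer is none, since an allocation with maximum Nash social welfare (NSW) is both EF1 and PO~\cite{CKM}.

Wu, Li and Gan~\cite{WLG} asked this question for agents who must fit their bundles within budgets. They proved that a Max-NSW allocation is $1/4$-EF1, and that the ratio tends to $1/2$ as the budget-cost ratio $\kappa$ grows. The limit is tight even when every item is small in both cost and value. Later work showed that exact EF1 can be achieved with half of the optimal NSW~\cite{BS,LT}. Thus both approaches lose a factor of $2$, one in fairness and the other in efficiency. For divisible items, however, envy-freeness and PO are compatible under budgets~\cite{BCS}. We study how much of this compatibility survives when the items are small but indivisible.

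\subsection{Our Results}

An allocation is $\beta$-PO if no allocation raises everybody's value by a factor of $1/\beta$. An instance is \emph{$\delta$-small} if no item is worth more to any agent than a $\delta$ fraction of her best affordable bundle.

\medskip\noindent{\bf Main Result 1.} \emph{For all $n$ and $\epsilon>0$ there is $\delta>0$ such that every $\delta$-small instance with $n$ agents has an allocation that is EF1 and $(1-\epsilon)$-PO.}

\medskip\noindent
The budgets and the EF1 condition hold exactly, and no agent envies the unallocated items. The budgets may be unequal, and nothing is assumed about the costs. For submodular valuations the proof gives EF1 with $(1-1/e-\epsilon)$-PO. To our knowledge, the best earlier factor in both settings was $1/2$.

The threshold $\delta$ depends on $n$. Our second result assumes only large budgets, as in~\cite{WLG}. It allows arbitrary values, and its ratio does not depend on $n$.

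\medskip\noindent{\bf Main Result 2.} \emph{If $\kappa>16$, there is a $(1-16/\kappa)$-PO allocation that is envy-free after hiding at most $2n$ items.}

\medskip\noindent
The efficiency guarantee holds even against fractional allocations, and then both bounds have the optimal order. Two hidden items per bundle on average is weaker than a bound for each bundle. We do not obtain exact EF1 for arbitrary values.

\paragraph{Technical Novelty.}
Rounding a fair fractional allocation can leave envy of arbitrarily many items (Example~\ref{ex:sand}). Following Varian~\cite{Var}, we search along the Pareto frontier instead. His argument needs an efficient allocation to have no envy cycle, which is false for nearly efficient ones. We therefore let the agents permute the bundles, using Gale's lemma~\cite{Gal}. Each agent picks a bundle at least as good as the one intended for her, so permuting costs no efficiency.

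For the first result, we remove the remaining envy using a random sample of the items as a currency. An agent values this currency unless she is almost satiated, and an almost satiated agent already certifies approximate PO. For the second result, we build the rounding into the fixed-point argument. Each agent scores a bundle by a value that can really be delivered to her.

\subsection{Related Work}

Barman et al.~\cite{BKSS} proved that fair allocations exist under budgets with agent-specific costs. Polynomial-time algorithms for EF1 were given by Hu, Mei and Zhang~\cite{HMZ} and by Lim and Teh~\cite{LT}. The closest result to ours is due to Barman, Caragiannis and Shyam~\cite{BCS}, who obtain envy-freeness and PO for divisible items by a fixed-point argument. Cookson, Shah and Verma~\cite{CSV} obtain EF1 and fractional PO when all bundles must have the same cardinality.

For subadditive valuations, Barman and Suzuki~\cite{BS} achieve EF1 with half of the optimal NSW. Exact EF1 and exact PO are incompatible already for submodular valuations~\cite{CN,MS}. Caragiannis, Gravin and Huang~\cite{CGH} showed that, for additive valuations without constraints, small values allow envy-freeness up to any item with nearly optimal NSW. They start from a Max-NSW allocation, which under budgets is far from fair. Fairness by hiding items was introduced by Hosseini et al.~\cite{HSV}.

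\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the agents and $M$ a set of $m$ items. Agent $i$ has an additive valuation $v_i$ with item values $v_{ig}\ge0$. There are $d$ resources, and item $g$ costs agent $i$ an amount $c^k_{ig}\ge0$ of resource $k$. We scale every budget to $1$ and let $\kappa$ be a number such that all costs are at most $1/\kappa$. The model of~\cite{WLG} has $d=1$ and $c^1_{ig}=c_g/B_i$.

A set is \emph{feasible} for $i$ if it costs her at most $1$ in each resource. Let
\[
w_i(S)=\max\{v_i(T): T\subseteq S \text{ is feasible for } i\}.
\]
An instance is \emph{$\delta$-small} if $w_i(\{g\})\le\delta\, w_i(M)$ for all $i$ and $g$. We may assume that $v_{ig}=0$ when $\{g\}$ is infeasible for $i$. We also assume $w_i(M)>0$, since any other agent can be given nothing and ignored.

An \emph{allocation} $\X$ consists of disjoint bundles $X_1,\dots,X_n$, each feasible for its owner. The remaining items form the \emph{charity} $X_0$. A \emph{fractional allocation} is a matrix $y\ge0$ with $\sum_i y_{ig}\le1$ and $c_i^k\cdot y_i\le1$ for all $g,i,k$.

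\begin{definition}[EF1]
An allocation is EF1 if for all $i,j\in N$ with $X_j\neq\emptyset$ there is $g\in X_j$ with $v_i(X_i)\ge w_i(X_j-g)$.
\end{definition}

This implies the EF1 condition of~\cite{WLG}, where $g$ may depend on the feasible subset of $X_j$ under consideration.

\begin{definition}[Hidden items]
An allocation is \emph{envy-free after hiding} $H\subseteq M$ if $v_i(X_i)\ge w_i(X_j\setminus H)$ for all $i,j\in N$.
\end{definition}

\begin{definition}[$\beta$-PO]
For $\beta\in(0,1]$, an allocation $\X$ is $\beta$-PO if no allocation $\mathbf Y$ has $\beta\, v_i(Y_i)\ge v_i(X_i)$ for all $i$, with one inequality strict. It is $\beta$-fPO if no fractional allocation has this property.
\end{definition}

We always prove these properties by finding weights $\lambda\ge0$ such that $\sum_i\lambda_iv_i(X_i)$ strictly exceeds $\beta$ times the largest possible weighted sum.

Envy towards the charity can be removed at no cost, as in~\cite{CKMS}. While some agent has $w_i(X_0)>v_i(X_i)$, take a minimal subset $S\subseteq X_0$ that some agent envies, and let her exchange her bundle for $S$. By minimality, $S$ is feasible for her and nobody envies a proper subset of it. Values only increase, so the process ends and preserves EF1 and $\beta$-PO.

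Both main proofs use the next two lemmas. Let $\Delta=\{z\in\mathbb R^n_{\ge0}:\sum_iz_i=1\}$.

\begin{lemma}[Gale~\cite{Gal}]\label{lem:gale}
Let $f_{ij}:\Delta\to\mathbb R$ be continuous for $i,j\in N$. Suppose that $z_j=0$ implies $f_{ij}(z)\le f_{ik}(z)$ for all $i,k$. Then there are $z\in\Delta$ and a permutation $\sigma$ with $f_{i\sigma(i)}(z)=\max_jf_{ij}(z)$ for every $i$.
\end{lemma}

This is the permutation version of the KKM lemma, applied to the closed sets $\{z:f_{ij}(z)=\max_kf_{ik}(z)\}$.

\begin{lemma}[Frontier]\label{lem:front}
Let $P$ be a polytope and $u:P\to\mathbb R^n_{\ge0}$ a linear map. Suppose that $U=u(P)$ is down-closed in $\mathbb R^n_{\ge0}$ and contains a positive multiple of every unit vector. There are a finite set $\Lambda\subseteq\mathbb R^n_{\ge0}$ and a continuous map $p:\Delta\to P$ such that, for every $z$,
\begin{enumerate}
\item[(i)] $u(p(z))$ is a positive multiple of $z$;
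\item[(ii)] some $\lambda\in\Lambda$ satisfies $\lambda\cdot u(p(z))=1=\max_{u'\in U}\lambda\cdot u'$;
\item[(iii)] $p(z)$ is a vertex of $\{p'\in P:u(p')=u(p(z))\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A full-dimensional down-closed polytope has the form $U=\{u'\ge0:\lambda\cdot u'\le1\text{ for all }\lambda\in\Lambda\}$ with $\Lambda$ finite and nonnegative. The function $h(z)=\max_{\lambda\in\Lambda}\lambda\cdot z$ is continuous and positive. Let $p(z)$ be the lexicographically least point of $P$ with image $z/h(z)$. Then (i)--(iii) hold.

The nonempty fibers of a linear map on a polytope vary continuously in the Hausdorff metric~\cite{WW}. Hence the first coordinate of $p(z)$ is continuous. Append this coordinate to the linear map and repeat for the other coordinates.
\end{proof}

\section{EF1 and $(1-\epsilon)$-PO for Small Values}\label{sec:small}

\begin{theorem}\label{thm:small}
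For all $n,d$ and $\epsilon\in(0,1)$ there is $\delta>0$ such that every $\delta$-small instance with $n$ agents and $d$ resources has an EF1 and $(1-\epsilon)$-PO allocation in which no agent envies the charity.
\end{theorem}

We first show why the theorem does not follow by rounding the divisible solution.

\begin{example}\label{ex:sand}
Two agents have budget $1$. There are $k+1$ coarse items of cost $2/(2k+1)$, and arbitrarily fine items of total cost $1$. Agent $1$ values each item at its cost. Agent $2$ does the same for fine items and has no value for coarse ones. Giving $k+\frac12$ coarse items to agent $1$ and all fine items to agent $2$ is envy-free and PO. After rounding, agent $1$ falls short by $1/(2k+1)$, which is the value of arbitrarily many items of agent $2$.
\end{example}

Throughout this section we scale the values so that $w_i(M)=1$. Adding an item to a set then raises $w_i$ by at most $\delta$.

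\subsection{Random Bundles}

For $x\in[0,1]^M$, let $R(x)$ contain each item $g$ independently with probability $x_g$. Put $F_i(x)=\E\, w_i(R(x))$. This function is continuous and monotone. It strictly increases when all coordinates do, because under the natural coupling the set changes from $\emptyset$ to $M$ with positive probability.

\begin{lemma}\label{lem:random}
There is $\xi=\xi(d,\delta)$, tending to $0$ with $\delta$, such that the following hold for all $i$ and $x$.
\begin{enumerate}
\item[(a)] $F_i(\theta x)\ge\theta F_i(x)$ for $\theta\in[0,1]$.
\item[(b)] $\Pr\bigl[\,|w_i(R(x))-F_i(x)|>\delta^{1/3}\bigr]\le\delta^{1/3}$.
\item[(c)] $F_i(x)\ge\E\,w_i(S)-\xi$ for every random set $S$ with marginals $x$.
\item[(d)] $F_i(x+t\one)\ge F_i(x)+t(1-F_i(x))-\xi$ whenever $t\ge0$ and $x+t\one\le\one$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the index $i$. Let $T$ be a best feasible subset of $R=R(x)$. Keeping each item of $R$ with probability $\theta$ keeps a $\theta$ fraction of $v(T)$ in expectation. This gives (a).

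The difference $w(R)-w(R-g)$ is zero for $g\notin T$ and at most $v_g\le\delta$ for $g\in T$. The squares of these differences therefore sum to at most $\delta$. The Efron--Stein inequality~\cite[Chapter 3]{BLM} gives
\[
\operatorname{Var}w(R)\le\E\sum_g\bigl(w(R)-w(R-g)\bigr)^2\le\delta,
\]
and (b) follows from Chebyshev's inequality.

Let $\varphi(x)=\max\{v\cdot x':0\le x'\le x,\ c^k\cdot x'\le1\text{ for all }k\}$. This function is concave and monotone, and it is at least $w$ on indicator vectors. By Jensen's inequality, $\E\,w(S)\le\varphi(x)$ for every $S$ with marginals $x$. We claim that $\varphi(x)\le F(x)+\xi$.

Put $\eta=\delta^{1/4}$, which we may assume is below $1/(2d)$. Take an optimal $x'$ and delete every item with some cost above $\eta^3$. The deleted items have mass at most $d/\eta^3$, and so value at most $d\eta$. Sample a set $R'$ from $1-\eta$ times the remaining vector. Given $g\in R'$, the cost of $R'-g$ in each resource has mean at most $1-\eta$ and variance at most $\eta^3$. Thus $R'$ is infeasible with conditional probability at most $d\eta^3/(\eta-\eta^3)^2\le2d\eta$. It follows that
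\[
F(x)\ge(1-2d\eta)(1-\eta)\bigl(\varphi(x)-d\eta\bigr).
\]
As $F\le1$, the claim holds with $\xi=\frac1{(1-2d\eta)(1-\eta)}-1+d\eta$. This proves (c). Finally, (d) follows from
\[
F(x+t\one)+\xi\ge\varphi\bigl((1-t)x+t\one\bigr)\ge(1-t)F(x)+t.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

The next lemma produces exact EF1. It applies when the bundles can grow in $n$ stages, and each agent clearly prefers her own bundle at any stage to every bundle at the previous stage. Its proof is in Section~\ref{sec:repair}.

\begin{lemma}\label{lem:repair}
For each $j\in N$ let $D_j^0\subseteq\dots\subseteq D_j^n$, where $D_1^n,\dots,D_n^n$ are disjoint. Suppose that
\begin{equation}\label{eq:ladder}
w_i(D_i^{\ell+1})>w_i(D_j^\ell)+n\delta\qquad\text{for all }i,j\in N\text{ and }0\le\ell<n.
\end{equation}
Then there is an EF1 allocation with $v_i(X_i)\ge\max_jw_i(D_j^0)-\delta$ for all $i$.
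\end{lemma}

Let $\gamma=\epsilon/2$. We take $\delta$ sufficiently small in terms of $n,d$ and $\epsilon$. Envy towards the charity is removed at the end, as in Section 2.

\paragraph{Case 1.} Some agent $i$ has $F_i(\one/n)\ge1-\gamma$.

Partition $M$ uniformly at random into $n$ stacks. By Lemma~\ref{lem:random}(b), in some outcome every stack has $w_i$-value at least $1-\gamma-\delta^{1/3}$. Run the envy-cycle procedure of Lipton et al.~\cite{LMMS} for $w_1,\dots,w_n$, with each bundle drawing from its own stack. That is, start with empty bundles, rotate bundles along envy cycles until none remains, and pick an unenvied bundle. Stop if it equals its stack. Otherwise add an item from its stack and repeat.

The procedure maintains EF1. At the end, each agent keeps a best feasible subset of her bundle. Since one bundle was a full stack, agent $i$ has value at least $1-\gamma-\delta^{1/3}-\delta>1-\epsilon$. No allocation gives her more than $1$, so the result is $(1-\epsilon)$-PO.

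\paragraph{Case 2.} Every agent has $F_i(\one/n)<1-\gamma$.

Let $P$ be the simplex of lotteries over those allocations in which each bundle is empty or has positive value to its owner. Let $u$ give the expected values. Then $U$ is down-closed and contains the unit vectors, so Lemma~\ref{lem:front} applies. Let $y_{jg}(z)$ be the probability that $j$ receives $g$ in the lottery $p(z)$. Note that $y_j(z)=0$ when $z_j=0$. Put $\rho=\gamma/(2n)$ and
\[
x_j(z)=(1-\gamma)\,y_j(z)+\rho\one .
\]
Let $\alpha(z)$ be the largest $\alpha\in[0,1]$ with $\max_{i,j}F_i(\alpha x_j(z))\le1-\gamma$. This maximum is jointly continuous and strictly increasing in $\alpha$, so $\alpha(z)$ is continuous. By the case assumption, $\alpha(z)\ge1/n$.

Apply Lemma~\ref{lem:gale} to $f_{ij}(z)=F_i(\alpha(z)x_j(z))$. Its hypothesis holds because $z_j=0$ implies $x_j(z)\le x_k(z)$ for all $k$. Fix the resulting $z$ and $\sigma$, and write $\bar x_i=\alpha(z)x_{\sigma(i)}(z)$. Then
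\begin{equation}\label{eq:ef}
F_i(\bar x_j)\le F_i(\bar x_i)\le1-\gamma\qquad\text{for all }i,j.
\end{equation}

We next bound the effect of adding $t\one$ to a bundle, where $0\le t\le\rho$. Put $L=n/\rho$. Since $\bar x_j\ge\one/L$, we have $\bar x_j\ge(\bar x_j+t\one)/(1+Lt)$. Parts (a) and (d) of Lemma~\ref{lem:random}, together with \eqref{eq:ef}, give
\begin{equation}\label{eq:rates}
F_i(\bar x_j+t\one)\le F_i(\bar x_i)+Lt,\qquad
F_i(\bar x_i+t\one)\ge F_i(\bar x_i)+\gamma t-\xi .
\end{equation}
Let $t_\ell=\rho\,(\gamma/(2L))^{n-\ell}$ for $0\le\ell\le n$, so that $\gamma t_{\ell+1}=2Lt_\ell$. By \eqref{eq:rates},
\begin{equation}\label{eq:gap}
F_i(\bar x_i+t_{\ell+1}\one)\ge F_i(\bar x_j+t_\ell\one)+t_0-\xi .
\end{equation}

For each item $g$, the numbers $\bar x_{jg}+t_n$ sum over $j$ to at most $1-\gamma+2n\rho=1$. Choose disjoint subintervals of $[0,1]$ with these lengths, and draw a uniform point, independently for each item. Put $g$ in $D_j^\ell$ if its point lies in the initial part of length $\bar x_{jg}+t_\ell$ of the $j$-th interval. Then $D_j^\ell$ is distributed as $R(\bar x_j+t_\ell\one)$.

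By Lemma~\ref{lem:random}(b) and a union bound, in some outcome all $n^2(n+1)$ values $w_i(D_j^\ell)$ are within $\delta^{1/3}$ of their means. Since $t_0$ depends only on $n$ and $\epsilon$, we have $t_0>\xi+2\delta^{1/3}+n\delta$ for small $\delta$. Hence \eqref{eq:gap} implies \eqref{eq:ladder}. Lemma~\ref{lem:repair} yields an EF1 allocation with
\begin{equation}\label{eq:val}
v_i(X_i)\ge\max_jF_i(\alpha(z)x_j(z))-\delta^{1/3}-\delta\qquad\text{for all }i.
\end{equation}

If $\alpha(z)<1$, then some $F_i(\alpha(z)x_j(z))$ equals $1-\gamma$. That agent has value above $1-\epsilon$, and we conclude as in Case 1.

If $\alpha(z)=1$, take $j=i$ in \eqref{eq:val}. By Lemma~\ref{lem:random}(a) and (c),
\begin{equation}\label{eq:eff}
F_i(x_i(z))\ge(1-\gamma)F_i(y_i(z))\ge(1-\gamma)\,u_i(p(z))-\xi .
\end{equation}
Take $\lambda$ from Lemma~\ref{lem:front}(ii). Each $\lambda_i$ is at most $1$, because $U$ contains the unit vectors. Therefore
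\[
\sum_i\lambda_iv_i(X_i)\ge1-\gamma-n(\xi+\delta^{1/3}+\delta)>1-\epsilon ,
\]
whereas every allocation has weighted sum at most $1$. \qed

\paragraph{Remark.} The proof works with $\delta=d^{-4}(\epsilon/(2n))^{O(n)}$. Appendix~\ref{app:sub} adapts it to submodular valuations.

\subsection{Proof of Lemma~\ref{lem:repair}}\label{sec:repair}

Order each $D_j^n$ so that every $D_j^\ell$ is a prefix. We maintain prefixes $A_j$, initially $D_j^0$, and a matching between agents and bundles, initially empty. Agent $i$ compares bundles by $w_i$. Until the matching is perfect, perform the first applicable step.
\begin{enumerate}
\item If an unmatched bundle is a favorite of an unmatched agent among all $n$ bundles, match them.
\item If a matched agent strictly prefers an unmatched bundle to her own, move her to it.
\item Add the next item to an arbitrary unmatched bundle.
\end{enumerate}

Two invariants hold. First, \emph{every matched agent is EF1 towards all $n$ bundles}. She envies no bundle when she is first matched, her value never decreases, and Step 3 extends only bundles that she does not envy.

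Second, \emph{every unmatched agent $i$ has $\max_jw_i(A_j)\le\max_jw_i(D_j^0)+n\delta$}. Only Step 3 can raise this maximum, and it does so by at most $\delta$. The extended bundle is then her favorite, so Step 1 comes next. Step 1 occurs at most $n$ times.

We claim that Step 3 never runs out of items. Suppose that an unmatched bundle $A_h$ equals $D_h^n$. Let the \emph{level} of bundle $j$ be the largest $\ell$ with $D_j^\ell\subseteq A_j$. Bundle $h$ has level $n$, so some $\ell\in\{0,\dots,n-1\}$ is the level of no bundle. Let $S$ be the set of indices with level above $\ell$. Then $h\in S$, and $A_j\subseteq D_j^\ell$ for $j\notin S$. For each $i\in S$, inequality \eqref{eq:ladder} gives
\[
w_i(A_i)\ge w_i(D_i^{\ell+1})>\max_jw_i(D_j^\ell)+n\delta .
\]
By the second invariant, agent $i$ is matched. By the first, her bundle is worth at least $w_i(A_i)-\delta$ to her, so its index lies in $S$. Thus $|S|$ agents are matched into $S-h$, a contradiction.

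Step 3 occurs finitely often, and Step 2 strictly raises an agent's value. So the process ends with a perfect matching. Each agent keeps a best feasible subset of her bundle. The first invariant gives EF1 and $v_i(X_i)\ge w_i(A_j)-\delta\ge w_i(D_j^0)-\delta$ for all $j$. \qed

\section{Arbitrary Values with Large Budgets}

When single items can be valuable, rounding changes values by large amounts and there may be no currency. We now assume only that the costs are small.

\begin{theorem}\label{thm:large}
Let $K=2d^2+10d+4$ and $\kappa>K$. There is a $(1-K/\kappa)$-fPO allocation that is envy-free after hiding at most $(d+1)n$ items.
\end{theorem}

For $d=1$ this is Main Result 2. By the exchanges in Section 2, hiding $n$ more items also removes all envy towards the charity. For fixed $d$, neither bound can be improved by more than a constant factor.

\begin{example}
Let $\kappa$ be an integer. One agent faces $\kappa+1$ items of value $1$ and cost slightly above $1/(\kappa+1)$. She can take only $\kappa$ of them, while the fractional optimum is almost $\kappa+1$.

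Next, let $n$ agents share $n-1$ items of value $1$ and negligible cost. Someone gets nothing, so every allocated item must be hidden. A $\beta$-PO allocation with $\beta>1/2$ uses more than half of the items, since otherwise all bundles could be doubled.
\end{example}

\subsection{Two Rounding Lemmas}

The first lemma is the density argument of~\cite{WLG}, applied once for each resource.

\begin{lemma}\label{lem:room}
Let $T$ be feasible for $i$ and let $0\le q\le\kappa-1$. There is $T'\subseteq T$ that costs at most $1-q/\kappa$ in each resource and has $v_i(T')\ge(1-d(q+1)/\kappa)\,v_i(T)$.
\end{lemma}
\begin{proof}
Treat the resources in turn. If the current cost $c$ exceeds $1-q/\kappa$, delete items of positive cost in increasing order of value per cost, until it no longer does. The deleted cost is at most $c-1+(q+1)/\kappa\le c\,(q+1)/\kappa$. So at most a $(q+1)/\kappa$ fraction of the value is lost for each resource.
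\end{proof}

The second is standard iterative rounding in the style of Beck and Fiala~\cite{BF}.

\begin{lemma}\label{lem:round}
Let $x\in[0,1]^{N\times M}$ have column sums at most $1$. Let $\Phi$ be a linear function of $x$, and for each $i$ fix $q_i\ge1$ linear functions of the row $x_i$. Then $x$ can be rounded to a $0/1$ matrix with column sums at most $1$ so that integral entries are unchanged, $\Phi$ does not decrease, and each function of row $i$ changes by at most $2q_i$ times its largest absolute coefficient.
\end{lemma}
\begin{proof}
Suppose that $f>0$ entries are fractional. Call row $i$ active if it has more than $2q_i$ of them. The active rows have fewer than $f/2$ functions in total. A column of sum $1$ that has a fractional entry has at least two, so there are at most $f/2$ such columns. Hence some nonzero direction on the fractional entries preserves these column sums and all functions of active rows.

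Choose its sign so that $\Phi$ does not decrease, and move until an entry becomes integral or another column sum reaches $1$. Repeat until $x$ is integral. The functions of row $i$ change only after it becomes inactive, and then at most $2q_i$ of its entries move.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

Put $C=2d+2$ and $b=1-(C+1)/\kappa$.

\paragraph{A sparse frontier.}
Let $P$ consist of the fractional allocations with $c_i^k\cdot y_i\le b$ for all $i,k$, and with $y_{ig}=0$ whenever $v_{ig}=0$. Apply Lemma~\ref{lem:front} with $u_i(y)=v_i\cdot y_i$, and write $y=y(z)$ for $p(z)$. If $z_j=0$, then $y_j=0$.

Call an item \emph{split} if its column in $y$ is not integral. At most $(d+1)n$ items are split. Indeed, each split column can move in both directions along some line within its simplex. With more than $(d+1)n$ such columns, a nonzero combination of these moves would preserve all $dn$ costs and all $n$ values. This contradicts Lemma~\ref{lem:front}(iii).

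Since $\Lambda$ is finite, we can fix $0<\eta\le1/(4m)$ with
\begin{equation}\label{eq:eta}
2\eta\sum_i\lambda_iv_i(M)<1/\kappa\qquad\text{for all }\lambda\in\Lambda .
\end{equation}

\paragraph{The scores.}
Let $I_j=\{g:y_{jg}=1\}$ and $J_j=\{g:y_{jg}>1-\eta\}$. Define
\[
e_{ij}(z)=\frac1\eta\int_{1-\eta}^1w_i(\{g:y_{jg}>\tau\})\,d\tau .
\]
This function is continuous, and $w_i(I_j)\le e_{ij}\le w_i(J_j)$.

An agent also gets credit for the split items of the bundle intended for her. Writing $t^+=\max\{t,0\}$, put
\[
a_{ig}=\min\bigl\{1,(y_{ig}-1+2\eta)^+/\eta\bigr\},\qquad r_{ig}=(1-a_{ig})(y_{ig}-2\eta)^+ .
\]
These quantities are continuous and have three properties.
\begin{itemize}
\item We have $y_{ig}-2\eta\le a_{ig}+r_{ig}\le1$.
\item If $a_{ig}>0$, then $a_{jg}=r_{jg}=0$ for all $j\ne i$.
\item If $g\in J_i$, then $a_{ig}=1$ and $r_{ig}=0$.
\end{itemize}
Let $G_i(q)=\max\{v_i\cdot t:0\le t\le r_i,\ \sum_gt_g\le q\}$ be the value of the best $q$ units of mass in $r_i$. The threshold $\theta_i=G_i(C+3)-G_i(C+2)$ is continuous in $z$. Sort the mass of $r_i$ by decreasing value and pad it with zeros. Then $\theta_i$ is the average value between positions $C+2$ and $C+3$. Hence
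\begin{equation}\label{eq:mass}
\sum_{g:\,v_{ig}>\theta_i}r_{ig}\le C+3,\qquad\text{and}\qquad\sum_{g:\,v_{ig}\ge\theta_i}r_{ig}\ge C+2\quad\text{if }\theta_i>0 .
\end{equation}
Define
\[
s_i=v_i\cdot a_i+\sum_g\min\{v_{ig},\theta_i\}\,r_{ig}-C\theta_i ,
\]
and set $f_{ii}=\max\{e_{ii},s_i\}$ and $f_{ij}=e_{ij}$ for $j\ne i$. These scores are continuous and nonnegative, and $f_{ij}(z)=0$ when $z_j=0$. Fix $z$ and $\sigma$ from Lemma~\ref{lem:gale}, and the corresponding $\lambda$ from Lemma~\ref{lem:front}(ii). Call $i$ a \emph{stayer} if $\sigma(i)=i$, and a \emph{mover} otherwise.

\paragraph{Rounding.}
We define a matrix $x$ and apply Lemma~\ref{lem:round}.
\begin{itemize}
\item For a stayer $i$, let $x_{ig}=1$ if $a_{ig}>0$, and $x_{ig}=r_{ig}$ otherwise. Her $d+1$ functions are her costs and $\sum_g\min\{v_{ig},\theta_i\}x_{ig}$.
\item For a mover $i$, choose $0\le x_i\le r_i$ that equals $r_i$ on values above $\theta_i$ and vanishes on values below $\theta_i$. By \eqref{eq:mass}, we can make its mass at most $C+3$, and at least $C+2$ if $\theta_i>0$. Her only function is the mass $\sum_gx_{ig}$.
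\end{itemize}
The column sums are at most $1$ by the properties of $a$ and $r$. The objective is
\[
\Phi(x)=\sum_{i\text{ stayer}}\lambda_i\,v_i\cdot x_i+\sum_{i\text{ mover}}\lambda_i\sum_g(v_{ig}-\theta_i)^+x_{ig}.
\]
Let $Z_1,\dots,Z_n$ be the disjoint sets obtained. A stayer receives $X_i=Z_i$. A mover receives a best feasible subset $X_i$ of $J_{\sigma(i)}\cup Z_i$.

If $i$ is a mover, then so is $\sigma(i)$, and the columns of $x$ indexed by $J_{\sigma(i)}$ are zero. The sets $J_j$ are pairwise disjoint, so the bundles are disjoint. A stayer has $x_i\le y_i+2\eta\one$. Her cost in each resource is therefore at most $b+2\eta m/\kappa+C/\kappa\le1$. Thus $\X$ is an allocation.

\paragraph{Fairness.}
Every agent receives at least her highest score. For a mover, $v_i(X_i)\ge w_i(J_{\sigma(i)})\ge f_{i\sigma(i)}$. For a stayer, $J_i\subseteq Z_i$ gives $v_i(Z_i)\ge e_{ii}$. Her truncated value falls by at most $C\theta_i$ in the rounding. Using $a_{ig}+r_{ig}\le1$, we get
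\[
v_i(Z_i)\ge\sum_{g:\,a_{ig}>0}v_{ig}+\sum_{g:\,a_{ig}=0}\min\{v_{ig},\theta_i\}\,r_{ig}-C\theta_i\ge s_i .
\]

Let $H$ be the set of split items. A stayer's $Z_j$ lies in the support of $y_j$, and a mover's $Z_j$ lies in $H$. Hence $X_j\setminus H\subseteq I_{\sigma(j)}$ for every $j$. For all $i$ and $j$ we obtain
\[
w_i(X_j\setminus H)\le w_i(I_{\sigma(j)})\le f_{i\sigma(j)}\le f_{i\sigma(i)}\le v_i(X_i).
\]

\paragraph{Efficiency.}
Put $V_i=v_i(Z_i)$ for a stayer and $V_i=s_i+v_i(Z_i)$ for a mover. For a mover, every item of $Z_i$ has value at least $\theta_i$, and $|Z_i|\ge C$ if $\theta_i>0$. Hence
\[
V_i\ge v_i\cdot a_i+\sum_g\min\{v_{ig},\theta_i\}\,r_{ig}+\sum_{g\in Z_i}(v_{ig}-\theta_i)^+ .
\]
Since rounding does not decrease $\Phi$, it follows with \eqref{eq:eta} that
\begin{equation}\label{eq:V}
\sum_i\lambda_iV_i\ge\sum_i\lambda_i\,v_i\cdot(a_i+r_i)>1-1/\kappa .
\end{equation}

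A mover also has $|Z_i|\le C+5$. Apply Lemma~\ref{lem:room} with $q=C+5$ to her best feasible subset of $J_{\sigma(i)}$, whose value is at least $f_{i\sigma(i)}\ge s_i$. The resulting set remains feasible when $Z_i$ is added. So $v_i(X_i)\ge(1-d(C+6)/\kappa)V_i$, and this also holds for stayers.

Finally, any fractional allocation lies in $P$ after we discard worthless shares and scale by $b$. Its weighted sum is therefore at most $1/b$. By \eqref{eq:V}, the weighted sum of $\X$ divided by the fractional optimum strictly exceeds
\[
\Bigl(1-\frac{C+1}\kappa\Bigr)\Bigl(1-\frac{d(C+6)}\kappa\Bigr)\Bigl(1-\frac1\kappa\Bigr)\ge1-\frac K\kappa .
\]
This completes the proof. \qed

\section{Discussion and Future Directions}

For items of small value, exact EF1 under budgets costs an arbitrarily small factor in Pareto efficiency. For items of small cost, the same is true of envy-freeness after hiding $O(n)$ items.

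We have not proved the common strengthening of these results, namely exact EF1 with $(1-o(1))$-PO as $\kappa\to\infty$, for arbitrary values and uniformly in $n$. A first step would be to remove the exponential dependence on $n$ in Theorem~\ref{thm:small}, which comes from the $n$ stages of Lemma~\ref{lem:repair}.

Our guarantees use the standard notion of approximate PO, which excludes a simultaneous improvement of all agents. They do not bound each agent's loss or the loss in NSW. Both proofs are also existential, and it remains open whether such allocations can be computed efficiently.

\appendix
\section{Submodular Valuation Functions}\label{app:sub}

In this appendix there are no budgets. Each $v_i=w_i$ is monotone and submodular, with $w_i(\emptyset)=0$.

\begin{theorem}
For all $n$ and $\epsilon\in(0,1-1/e)$ there is $\delta>0$ such that every $\delta$-small instance with $n$ submodular agents has an EF1 and $(1-1/e-\epsilon)$-PO allocation of all the items.
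\end{theorem}
\begin{proof}
We check Lemma~\ref{lem:random}. For any set $R$, the marginal values along an ordering of $R$ define an additive function that equals $w_i$ on $R$ and is at most $w_i$ on its subsets. Its item values are at most $\delta$. Using this function in place of the best feasible subset proves (a) and (b).

For (d), condition on $R=R(x)$ and apply (a) to the submodular function $S\mapsto w_i(R\cup S)-w_i(R)$. Adding an independent copy of $R(t\one)$ gains at least $t(1-w_i(R))$ in expectation. The union has independent marginals at most $x+t\one$, so (d) holds with $\xi=0$.

Part (c) is replaced by the inequality $F_i(x)\ge(1-1/e)\,\E\,w_i(S)$, which holds for every random set $S$ with marginals $x$~\cite{CCPV}. The proof of Theorem~\ref{thm:small} uses (c) only in \eqref{eq:eff}. It therefore yields an EF1 and $(1-1/e-\epsilon)$-PO allocation. The envy-cycle procedure~\cite{LMMS} then allocates the remaining items, preserving EF1 and lowering nobody's value.
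\end{proof}

\end{document}
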